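\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amstext}
\usepackage[a4paper,left=34mm,right=34mm,top=40mm,bottom=40mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\nuh}{\nu_{h}}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the regularity of characteristic curves]{A short proof of the regularity of characteristic curves\\ in $C^1$ surfaces with prescribed mean curvature}
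\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Galli and Ritor\'e: in a three-dimensional contact sub-Riemannian manifold, a $C^1$ boundary with continuous prescribed mean curvature has characteristic curves of class $C^2$. We compute the first variation by Cartan's formula and evaluate it on a bump function centered on the given curve. The argument uses neither Darboux charts nor the flow of the characteristic field, and it produces the differential equation of the curves.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

In \cite{GR}, Galli and Ritor\'e studied the critical points of the functional
\begin{equation}
\label{eq:J}
P(E,B)-\int_{E\cap B} f
\end{equation}
in a three-dimensional contact sub-Riemannian manifold, where $P(E,B)$ is the sub-Riemannian perimeter of a set $E$ in an open set $B$ and $f$ is a continuous function. When $\ptl E$ is a $C^1$ surface, its regular part carries a horizontal tangent unit vector field $Z$, which a priori is only continuous. They proved in \cite[Thm.~4.1]{GR} that the integral curves of $Z$, called characteristic curves, are nevertheless of class $C^2$. For graphs $t=u(x,y)$ in the Heisenberg group $\hh^1$ this had been shown by Cheng, Hwang and Yang \cite[Thm.~A]{CHY} with a calibration argument. Related results for minimal surfaces are due to Pauls \cite{Pauls} and to Capogna, Citti and Manfredini \cite{CCM}.

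The proof in \cite{GR}, which develops the one of \cite[Thm.~3.5]{GR2}, starts by writing the surface as an intrinsic graph in a Darboux chart and its area in terms of the coefficients of the metric. The first variation is extended to a class of test functions that need not be $C^1$, and is rewritten in the coordinates given by the flow of the characteristic equation. The Jacobian of this flow is removed by means of difference quotients and a first limit, and a second limit isolates one curve. This gives the regularity of one component of $Z$, and the other one is recovered from a quadratic equation. Galli \cite{Galli} adapted this scheme to Lipschitz regular graphs, and Giovannardi and Ritor\'e \cite{GiR} to sub-Finsler perimeters in $\hh^1$. Flow coordinates are also the basic tool in the work on the Bernstein problem for Lipschitz and Sobolev intrinsic graphs \cite{NSC}, \cite{NSCV}.

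The purpose of this note is to reach the result of \cite{GR}, under the same hypotheses, without any of these constructions. Theorem~\ref{th:main} below states:
\begin{quotation}
In a domain $\Om$ of a three-dimensional contact sub-Riemannian manifold, suppose that a set $E$ has $C^1$ boundary and prescribed mean curvature $f\in C^0(\Om)$. Then every characteristic curve of $\ptl E$ is $C^2$.
\end{quotation}

The proof has two ingredients. First, the sub-Riemannian area element is the Euclidean norm of a pair of smooth ambient $2$-forms. Cartan's formula then shows in a few lines that \emph{both} components of $Z$ in an orthonormal frame are weak solutions of linear transport equations. Second, such an equation can be restricted directly to a single characteristic, by testing it with a bump function centered on that curve. The only error term has mean zero and bounded mass across the curve, so it disappears in the limit because the solution is continuous. The neighboring characteristics play no role.

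Several ideas are borrowed. The plan of localizing the first variation on a curve, the planar form \eqref{eq:plane} of the equation and the final use of the du Bois-Reymond lemma come from \cite{GR}. For smooth surfaces, the description of the area and its variation by differential forms can be found in Cheng, Hwang, Malchiodi and Yang \cite{CHMY} and in Shcherbakova \cite{Sh}, who also describes the characteristic curves of smooth minimal surfaces by a first order system. Integration over a thin strip bounded by translates of one characteristic is the method of Dafermos \cite{Daf} for continuous solutions of balance laws. It has been applied in $\hh^1$ to the first order equation of intrinsic Lipschitz graphs, see \cite{BCSC} and \cite[Prop.~2.2]{CMP}. The cancellation in our error term is the one behind the commutator lemma of Friedrichs \cite{Fr} and DiPerna and Lions \cite{DL}. Our contribution is to show that these elementary tools suffice for the theorem. No result from these papers is needed in the proof.

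As a by-product we obtain the system \eqref{eq:ode} satisfied along the characteristic curves. It implies that the mean curvature of $\ptl E$ equals $f$ at all regular points, without the integrability assumption made in \cite[Cor.~5.2]{GR}, and it gives higher regularity of the curves when $f$ is smoother.

The note is arranged as follows. Section~\ref{sec:prelim} fixes the notation and computes the first variation of the area. In Section~\ref{sec:pmc} we write the two weak equations satisfied by a critical set. Section~\ref{sec:main} contains the proof of Theorem~\ref{th:main}, and Section~\ref{sec:mc} the two consequences just mentioned.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Contact sub-Riemannian manifolds}

Let $M$ be a smooth $3$-manifold with a contact form $\omega$ and a smooth metric on the \emph{horizontal distribution} $\hhh:=\ker\omega$. Let $T$ be the Reeb field, so that $\omega(T)=1$ and $\mathcal{L}_T\omega=0$. Declaring $T$ to be a unit normal to $\hhh$ we get a Riemannian metric $g$ on $M$. Volumes and divergences refer to $g$.

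All our arguments are local, so we work in an open set where $\hhh$ has a smooth orthonormal frame $\{X,Y\}$. If $\{\xi,\eta,\omega\}$ is the coframe dual to $\{X,Y,T\}$, the volume form is $dM=\xi\wedge\eta\wedge\omega$. Writing $\iota$ for the interior product, we set
\begin{equation}
\label{eq:forms}
\alpha:=\iota_X\,dM=\eta\wedge\omega,\qquad \beta:=\iota_Y\,dM=-\xi\wedge\omega.
\end{equation}
By the definition of the divergence, $d\alpha=(\divv X)\,dM$ and $d\beta=(\divv Y)\,dM$.

\subsection{Perimeter and characteristic curves}

Let $E$ be a set whose boundary $\Sg$ in a domain $\Om\subset M$ is of class $C^1$. Denote by $N$ the outer unit normal, by $N_h$ its orthogonal projection to $\hhh$, and by $d\Sg$ the Riemannian area form for the boundary orientation. For every vector field $W$ we have
\begin{equation}
\label{eq:flux}
\iota_W\,dM=g(W,N)\,d\Sg\qquad\text{on }\Sg.
\end{equation}
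The \emph{perimeter} $P(E,B)$ in an open set $B\Subset\Om$ is the supremum of $\int_E\divv U\,dM$ over the smooth horizontal fields $U$ with compact support in $B$ and $|U|\le 1$. By the divergence theorem it equals the \emph{sub-Riemannian area}
\[
A(\Sg\cap B)=\int_{\Sg\cap B}dA,\qquad dA:=|N_h|\,d\Sg.
\]

The \emph{singular set} $\Sg_0$ is the closed subset of $\Sg$ where $N_h=0$. On $\Sg\setminus\Sg_0$ we define
\[
\nuh:=\frac{N_h}{|N_h|}=aX+bY,\qquad Z:=-bX+aY.
\]
The functions $a$, $b$ are continuous, $a^2+b^2=1$, and $Z$ spans $T\Sg\cap\hhh$. A \emph{characteristic curve} is a $C^1$ curve $\ga$ in $\Sg\setminus\Sg_0$ with $\ga'=Z\circ\ga$. The opposite choice of sign for $Z$ only reverses these curves.

From \eqref{eq:forms} and \eqref{eq:flux} we get, on $\Sg\setminus\Sg_0$ and for any smooth function $\phi$ on $M$,
\begin{equation}
\label{eq:restr}
\alpha=a\,dA,\qquad \beta=b\,dA,\qquad
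d\phi\wedge\omega=-X(\phi)\,\beta+Y(\phi)\,\alpha=Z(\phi)\,dA.
\end{equation}

\subsection{The first variation of the area}
\label{sub:first}

Let $B\Subset\Om$ be an open set in the domain of the frame with $B\cap\Sg_0=\emptyset$, and let $\{\varphi_s\}_{s\in\rr}$ be the flow of a smooth vector field $U$ with compact support in $B$. Define functions $a_s$, $b_s$ on $\Sg\cap B$ by $\varphi_s^*\alpha=a_s\,dA$ and $\varphi_s^*\beta=b_s\,dA$. By \eqref{eq:flux}, the restrictions of $\alpha$ and $\beta$ to $\varphi_s(\Sg)$ are its Riemannian area form multiplied by the two horizontal components of its unit normal. Hence
\[
A(\varphi_s(\Sg\cap B))=\int_{\Sg\cap B}\big(a_s^2+b_s^2\big)^{1/2}\,dA.
\]
The ambient forms $\varphi_s^*\alpha$, $\varphi_s^*\beta$ are smooth in all variables, so $a_s$, $b_s$ and their $s$-derivatives are continuous on $\rr\times(\Sg\cap B)$. Moreover, $(a_s,b_s)$ equals the unit vector $(a,b)$ when $s=0$, and also outside $\supp U$. We may therefore differentiate under the integral sign at $s=0$, which gives $\int_\Sg (a\,\mathcal{L}_U\alpha+b\,\mathcal{L}_U\beta)$. By Cartan's formula $\mathcal{L}_U=d\,\iota_U+\iota_U\,d$,
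\begin{equation}
\label{eq:1starea}
\frac{d}{ds}\bigg|_{s=0}A(\varphi_s(\Sg\cap B))
=\int_\Sg\big\{a\,d(\iota_U\alpha)+b\,d(\iota_U\beta)+(a\divv X+b\divv Y)\,\iota_U\,dM\big\}.
\end{equation}

\section{Sets with prescribed mean curvature}
\label{sec:pmc}

Let $f\in C^0(\Om)$. As in \cite[\S~3]{GR}, the set $E$ has \emph{prescribed mean curvature} $f$ if, for every open set $B\Subset\Om$, the functional \eqref{eq:J} has zero derivative at $E$ along the flow of every smooth vector field with compact support in $B$. The integral in \eqref{eq:J} is taken with respect to $dM$. Another smooth positive measure would only multiply $f$ by a smooth function.

For $B$, $U$ and $\varphi_s$ as in \S~\ref{sub:first} we have
\[
\int_{\varphi_s(E)\cap B}f\,dM-\int_{E\cap B}f\,dM=\int_0^s\bigg\{\int_\Sg\varphi_r^*(f\,\iota_U\,dM)\bigg\}\,dr.
\]
This follows from the formulas of Cartan and Stokes when $f$ is smooth, and by uniform approximation when $f$ is continuous. The inner integral is continuous in $r$, so the derivative at $s=0$ is $\int_\Sg f\,\iota_U\,dM$. Subtracting it from \eqref{eq:1starea}, we see that a set with $C^1$ boundary and prescribed mean curvature $f$ satisfies
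\[
\int_\Sg\big\{a\,d(\iota_U\alpha)+b\,d(\iota_U\beta)-k\,\iota_U\,dM\big\}=0,
\]
where $k$ is the continuous function
\begin{equation}
\label{eq:k}
k:=f-a\divv X-b\divv Y.
\end{equation}

Let $v\in C_0^\infty(B)$. By \eqref{eq:forms}, the triple $(\iota_U\alpha,\iota_U\beta,\iota_U\,dM)$ is $(v\omega,0,v\beta)$ for $U=vY$, and $(0,v\omega,-v\alpha)$ for $U=-vX$. In view of \eqref{eq:restr}, these two choices give
\begin{equation}
\label{eq:weak}
\int_\Sg\big\{m\,d(v\omega)+h\,v\,dA\big\}=0
\qquad\text{for }(m,h)=(a,-kb)\text{ and }(m,h)=(b,ka).
\end{equation}
Only $v$ and $dv$ appear here, so by density \eqref{eq:weak} holds for all $v\in C_0^1(B)$.

\section{Main result}
\label{sec:main}

We now show that the equations \eqref{eq:weak} hold in the classical sense on each characteristic curve.

\begin{theorem}
\label{th:main}
Let $\Om$ be a domain in a $3$-dimensional contact sub-Riemannian manifold. Suppose that $E\subset\Om$ has $C^1$ boundary $\Sg$ and prescribed mean curvature $f\in C^0(\Om)$. Then every characteristic curve $\ga$ of $\Sg$ is of class $C^2$. More precisely, the components $a$, $b$ of $\nuh$ in a local orthonormal horizontal frame are $C^1$ along $\ga$, and
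\begin{equation}
\label{eq:ode}
\ga'=-bX+aY,\qquad a'=-kb,\qquad b'=ka,
\end{equation}
with $k$ given by \eqref{eq:k}.
\end{theorem}

\begin{proof}
Fix a point $p$ of $\ga$. As $p\notin\Sg_0$, one of the fields $X$, $Y$ is transversal to $\Sg$ at $p$. Take smooth coordinates $(x,y,t)$ around $p$ in which this field is $\ptl/\ptl y$. Then $\omega$ has no $dy$ term and so, exchanging $x$ and $t$ if necessary,
\[
\omega=\la\,(dt-u\,dx)
\]
near $p$, for smooth functions $\la\neq 0$ and $u$. By transversality, $p$ lies in a small coordinate box $B=\{(x,t)\in Q,\ y\in J\}$, disjoint from $\Sg_0$, in which $\Sg$ is the graph of a $C^1$ function from $Q$ to $J$. We use $(x,t)\in Q$ as coordinates on $\Sg\cap B$. In particular, the restriction of $u$ to $\Sg$ becomes a $C^1$ function on $Q$.

Any $w\in C_0^1(Q)$ extends from the graph to a function in $C_0^1(B)$, by multiplying it by a cut-off function of $y$. Put $v=w/\la$. On $\Sg\cap B$ we have
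\begin{align*}
d(v\omega)&=dw\wedge dt+dx\wedge d(uw)=\big(w_x+(uw)_t\big)\,dx\wedge dt,
\\
Z(x)\,dA&=dx\wedge\omega=\la\,dx\wedge dt,
\end{align*}
the second line by \eqref{eq:restr}. Thus $Z(x)\neq 0$ and, for either pair $(m,h)$, equation \eqref{eq:weak} reads
\begin{equation}
\label{eq:plane}
\int_Q\big\{m\,\big(w_x+(uw)_t\big)+\ell\,w\big\}\,dx\,dt=0\qquad\text{for all }w\in C_0^1(Q),
\end{equation}
where $\ell:=h/Z(x)$ is continuous.

Since $Z(x)\neq0$, an arc of $\ga$ around $p$ is a $C^1$ graph $t=\tau(x)$, and $\omega(\ga')=0$ means that $\tau'(x)=u(x,\tau(x))$. By Lemma~\ref{lem:restr} below, $m$ is a $C^1$ function of $x$ on this arc, with derivative $h/Z(x)$. As $(x\circ\ga)'=Z(x)$, we conclude that $m\circ\ga$ is $C^1$ with derivative $h\circ\ga$. This proves \eqref{eq:ode}. In particular $\ga'=-bX+aY$ is $C^1$, and $\ga$ is $C^2$.
\end{proof}

\begin{lemma}
\label{lem:restr}
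Let $Q\subset\rr^2$ be open, $u:Q\to\rr$ locally Lipschitz, and let $m,\ell\in C^0(Q)$ satisfy \eqref{eq:plane}. Let $\tau$ be a $C^1$ function on an open interval $I$, with graph in $Q$, such that $\tau'(x)=u(x,\tau(x))$. Then $m_0(x):=m(x,\tau(x))$ is of class $C^1$, and its derivative is $\ell_0(x):=\ell(x,\tau(x))$.
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(I)$ and a non-negative $\rho\in C_0^\infty((-1,1))$ with integral $1$, and set
\[
\rho_\eps(x,t):=\frac{1}{\eps}\,\rho\bigg(\frac{t-\tau(x)}{\eps}\bigg).
\]
For small $\eps>0$, the function $w=\psi(x)\,\rho_\eps(x,t)$ belongs to $C_0^1(Q)$. Inserting it in \eqref{eq:plane} and using $(\rho_\eps)_x=-\tau'\,(\rho_\eps)_t$ we obtain
\begin{equation}
\label{eq:test}
\int_Q(m\psi'+\ell\psi)\,\rho_\eps\,dx\,dt+\int_Q\psi\,m\,R_\eps\,dx\,dt=0,
\qquad R_\eps:=\big((u-\tau')\,\rho_\eps\big)_t.
\end{equation}

Fix $x\in\supp\psi$. The function $R_\eps(x,\cdot)$ is the derivative of a Lipschitz function supported in the interval $|t-\tau(x)|\le\eps$, so its integral is zero. Let $L$ be a Lipschitz constant for $u$ near the graph of $\tau$ over $\supp\psi$. On that interval we have $|u_t|\le L$ and
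\[
|u-\tau'|=|u(x,t)-u(x,\tau(x))|\le L\eps.
\]
Hence $|R_\eps|\le C/\eps$, with $C:=L\,(\max\rho+\max|\rho'|)$, and
\[
\bigg|\int m\,R_\eps\,dt\,\bigg|=\bigg|\int\big(m-m_0(x)\big)\,R_\eps\,dt\,\bigg|
\le 2C\max_{|t-\tau(x)|\le\eps}|m(x,t)-m_0(x)|.
\]
As $m$ is continuous, this tends to $0$ with $\eps$, uniformly in $x\in\supp\psi$. Letting $\eps\to0$ in \eqref{eq:test} we are left with
\[
\int_I(m_0\,\psi'+\ell_0\,\psi)\,dx=0.
\]
Since $\psi$ is arbitrary, the difference between $m_0$ and a primitive of $\ell_0$ is a continuous function with zero distributional derivative. By the du Bois-Reymond lemma it is constant.
\end{proof}

\begin{remark}
So far we have used neither the non-degeneracy of $d\omega$ on $\hhh$ nor the equation $\mathcal{L}_T\omega=0$. Theorem~\ref{th:main} is therefore valid for any smooth plane field with a smooth metric on a $3$-manifold, the functional \eqref{eq:J} being defined with any smooth volume $dM$. It suffices to take locally $\omega:=dM(X,Y,\cdot)$ and any smooth field $T$ with $\omega(T)=1$.
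\end{remark}

\begin{remark}
The theorem only requires Lemma~\ref{lem:restr} for $u\in C^1(Q)$. The weak equations obtained for Lipschitz regular graphs in \cite[Prop.~4.1]{Galli} and in \cite[\S~3]{GiR} are also of the form \eqref{eq:plane}, with $u$ Lipschitz and $m$, $\ell$ continuous. Thus the lemma can replace the passage to flow coordinates in \cite[Thm.~4.2]{Galli} and \cite[Lemma~3.3]{GiR} as well.
\end{remark}

\section{The mean curvature and higher regularity}
\label{sec:mc}

Let $D$ be the Levi-Civita connection of $g$. By Theorem~\ref{th:main} we can differentiate $\nuh$ along characteristic curves, and define the \emph{mean curvature} on $\Sg\setminus\Sg_0$ by
\[
H:=g(D_Z\nuh,Z).
\]
This agrees with \cite[(5.1)]{GR}, which is written with the inner normal, the opposite sign, and a metric connection $\nabla$ whose torsion on two horizontal vectors is a multiple of $T$. Indeed, for such a connection Koszul's formula gives $g(\nabla_UV,W)=g(D_UV,W)$ whenever $U$, $V$, $W$ are horizontal.

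\begin{corollary}
Under the hypotheses of Theorem~\ref{th:main}, $H=f$ at every point of $\Sg\setminus\Sg_0$.
\end{corollary}

\begin{proof}
Given $p\in\Sg\setminus\Sg_0$, consider the smooth unit field $W:=a(p)X+b(p)Y$. By \eqref{eq:ode} we have $a'X+b'Y=kZ$, and so $H=k+g(D_ZW,Z)$ at $p$. Now $g(D_WW,W)=0$, and $g(D_TW,T)=\omega([T,W])=0$ because $\mathcal{L}_T\omega=0$. As $\{Z,W,T\}$ is an orthonormal basis at $p$, we get at this point
\[
g(D_ZW,Z)=\divv W=a\divv X+b\divv Y=f-k.\qedhere
\]
\end{proof}

We also recover \cite[Prop.~5.3]{GR}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:main}, let $\ga$ be a characteristic curve such that $f\circ\ga$ is of class $C^n$, $n\ge 1$. Then $\ga$ is of class $C^{n+2}$. In particular, all characteristic curves are $C^\infty$ when $f$ is constant.
\end{corollary}

\begin{proof}
The right-hand sides of \eqref{eq:ode} are smooth functions of $(\ga,a,b)$ and $f\circ\ga$. By induction, $(\ga,a,b)$ is of class $C^{n+1}$. The first equation then shows that $\ga'$ is of class $C^{n+1}$.
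\end{proof}

\end{document}
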